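\documentclass[reqno,oneside,12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
\newcommand{\HMod}{{{_H}\sf Mod}}
\newcommand{\HPMod}{{{_H}\sf PMod}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Dilations of partial modules and a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Batista, Hautekiet and Vercruysse that,
over a pointed Hopf algebra with finitely many grouplikes, the standard dilation
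of a partial module $M$ is isomorphic to the Hom-object $\{A_{par},M\}$. The
inverse isomorphism is written down explicitly by means of a partition of unity
in a convolution algebra. The proof works in every characteristic, whereas the
original one requires characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A partial representation of a group is multiplicative only in the presence of a
suitable extra factor. The algebraic study of such maps goes back to \cite{DEP}.
After partial actions of Hopf algebras had been defined in \cite{CJ} and
globalized in \cite{AB}, Alves, Batista and Vercruysse introduced partial modules
over a Hopf algebra $H$ in \cite{ABV15}. These are the modules over a Hopf
algebroid $H_{par}$, whose base algebra $A_{par}$ is the unit of their monoidal
category.

There are two natural ways to turn a partial module $M$ into a global one. The
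first is the standard dilation $\overline M$ of \cite{ABV19}, which is generated
by a copy of $M$. The second was found by Batista, Hautekiet and Vercruysse
\cite{BHV}: global modules act on partial modules by the tensor product, and this
action gives rise to a Hom-object $\{A_{par},M\}$. They constructed a natural
embedding $\Xi_M:\overline M\to\{A_{par},M\}$ and proved that it is an
isomorphism when $H$ is pointed, its group $G$ of grouplikes is finite, and the
base field has characteristic zero \cite[Theorem 4.11]{BHV}.

Their proof of surjectivity has two stages. First, the element of $A_{par}$
attached to the normalized integral of $kG$ is inverted by an alternating sum
over subsets of $G$, with denominators $1,\dots,|G|$. This produces a candidate
preimage which is correct on the coradical. Then they show that a ``partially
linear'' map is determined by its restriction to the coradical, using the
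Taft--Wilson description of the comultiplication of a pointed coalgebra.

In this note both stages are replaced by one observation. The $G$-translates of
the map $x\mapsto x\bullet 1$ are commuting idempotents in the convolution
algebra $\Hom_k(H,A_{par})$. The product of their complements is an idempotent
which vanishes on $G$, and is therefore zero. Making the translates orthogonal
thus yields a partition of unity, which is valid on all of $H$ and gives the
preimage at once. No integral, division or structure theorem for pointed
coalgebras is needed.

The ingredients of this observation have precedents. For a partial action of a
finite group, orthogonalizing the translates of the unit is the usual way to
write the unit of the enveloping algebra, see \cite{DFP}. The fact that a
convolution idempotent vanishing on the coradical is zero appears in the work of
Alves Neto, Alves and Batista \cite{AAB}, following \cite{FHN}. There it is used,
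together with the idempotents attached to grouplikes, to decompose $H_{par}$ for
pointed $H$. Finally, our formula for the preimage is modelled on that of
\cite[Proposition 4.8]{BHV}, with the partition of unity in the role of the
integral.

In Section \ref{se:prelim} we recall the definitions and construct $\Xi$.
Section \ref{se:main} contains the partition of unity (Lemma \ref{le:partition})
and the theorem (Theorem \ref{th:main}). No result of \cite{BHV} is used. We only
rely on the description of $H_{par}$ as a partial smash product and on the fact
that the coradical filtration is exhaustive. Section \ref{se:consequences} is not
needed for the proof. It shows that, for any $H$, a partition of unity is also
necessary for $\Xi$ to be invertible, and it recovers the Morita equivalence
between $H_{par}$ and the algebra $H_{glob}$ of \cite{BHV}.

\section{Preliminaries}\label{se:prelim}

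We fix a field $k$ of arbitrary characteristic and a Hopf algebra $H$ over $k$,
with counit $\epsilon$ and comultiplication $\Delta(h)=h_{(1)}\otimes h_{(2)}$.
As in \cite{BHV}, the antipode $S$ is assumed to be bijective, which is automatic
if $H$ is pointed.

\subsection{Partial modules and the algebra \texorpdfstring{$H_{par}$}{Hpar}}

\begin{definition}[\cite{ABV15}]
The algebra $H_{par}$ is generated by symbols $[h]$, depending linearly on
$h\in H$, subject to $[1_H]=1$ and
\[
[h][l_{(1)}][S(l_{(2)})]=[hl_{(1)}][S(l_{(2)})],\qquad
[h_{(1)}][S(h_{(2)})][l]=[h_{(1)}][S(h_{(2)})l]
\]
for $h,l\in H$. A \emph{partial $H$-module} is a left $H_{par}$-module $M$. We
write $z\cdot m$ for the action of $z\in H_{par}$ on $m\in M$, and
$h\bullet m=[h]\cdot m$. The subalgebra of $H_{par}$ generated by the elements
$[h_{(1)}][S(h_{(2)})]$ is denoted by $A_{par}$, or simply by $A$.
\end{definition}

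\begin{theorem}[{\cite[Theorem 4.8]{ABV15}}]\label{th:smash}
The formula $h\bullet a=[h_{(1)}]a[S(h_{(2)})]$ defines a symmetric partial
action of $H$ on $A$. That is, for all $h,l\in H$ and $a,b\in A$,
\begin{enumerate}[(PA1), leftmargin=2cm]
\item $1_H\bullet a=a$; \label{PA1}
\item $h\bullet(ab)=(h_{(1)}\bullet a)(h_{(2)}\bullet b)$; \label{PA2}
\item $h\bullet(l\bullet a)=(h_{(1)}\bullet 1)(h_{(2)}l\bullet a)
      =(h_{(1)}l\bullet a)(h_{(2)}\bullet 1)$. \label{PA3}
\end{enumerate}
The product $(a\otimes h)(b\otimes x)=a(h_{(1)}\bullet b)\otimes h_{(2)}x$ on
$A\otimes H$ is associative, and the subalgebra
$A\underline{\#}H=(A\otimes H)(1\otimes 1_H)$ is isomorphic to $H_{par}$ via
$(a\otimes h)(1\otimes 1_H)\mapsto a[h]$.
\end{theorem}

Since $1\otimes 1_H$ is a left unit of $A\otimes H$, left multiplication makes
$A\otimes H$ a module over $A\underline{\#}H\cong H_{par}$. Explicitly,
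\begin{equation}\label{eq:module}
h\bullet(b\otimes x)=h_{(1)}\bullet b\otimes h_{(2)}x,\qquad
a\cdot(b\otimes x)=ab\otimes x .
\end{equation}
So this is the diagonal partial module considered in \cite{BHV}. Right
multiplication by $1\otimes 1_H$ gives an $H_{par}$-linear map
\[
\tau:A\otimes H\to H_{par},\qquad a\otimes x\mapsto a[x].
\]

\subsection{The standard dilation and the Hom-object}

Let $M$ be a partial module. The space $\Hom_k(H,M)$ is a global $H$-module for
the action $(h\rightharpoonup y)(x)=y(xh)$. Define $\varphi:M\to\Hom_k(H,M)$ by
$\varphi(m)(x)=x\bullet m$.

\begin{definition}[\cite{ABV19,BHV}]
The \emph{standard dilation} of $M$ is the $H$-submodule $\overline M$ of
$\Hom_k(H,M)$ generated by $\varphi(M)$. The \emph{Hom-object} from $A$ to $M$ is
the $H$-module
\[
\{A,M\}=\Hom_{H_{par}}(A\otimes H,M),\qquad
(h\rightharpoonup f)(a\otimes x)=f(a\otimes xh).
\]
\end{definition}

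Both constructions are functors $\HPMod\to\HMod$ from partial to global modules,
acting on morphisms by composition. The first one is called the \emph{dilation
functor} and is denoted by $D$. They are compared by the map of
\cite[Proposition 4.3]{BHV}, whose properties we check directly.

\begin{lemma}\label{le:Xi}
The formula
\[
\Xi_M(y)(a\otimes x)=a\cdot y(x)
\]
defines an injective $H$-linear map $\Xi_M:\overline M\to\{A,M\}$, natural in $M$.
\end{lemma}

\begin{proof}
The space $\overline M$ is spanned by the elements
$y=h\rightharpoonup\varphi(m)$. For such $y$ we have
$\Xi_M(y)(a\otimes x)=\tau(a\otimes xh)\cdot m$, so $\Xi_M(y)$ is
$H_{par}$-linear. Injectivity follows from $y(x)=\Xi_M(y)(1\otimes x)$.
Naturality and $H$-linearity are immediate from the formula.
\end{proof}

\section{Inverting the comparison map}\label{se:main}

In this section $H$ is pointed, with finite group of grouplikes
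$G=\{g_1,\dots,g_n\}$. Thus its coradical is $H_0=kG$. Recall that the subspaces
$H_r=\Delta^{-1}(H_0\otimes H+H\otimes H_{r-1})$, $r\geq 1$, together with $H_0$,
have union $H$ \cite[Theorem 5.2.2]{Mon}.

\subsection{A partition of unity}

For $i=1,\dots,n$, put
\[
b_i=\prod_{j<i}\bigl(1-g_i^{-1}g_j\bullet 1\bigr)\in A,
\]
with the factors in increasing order of $j$, and $b_1=1$.

\begin{lemma}\label{le:partition}
For all $x\in H$, we have $\displaystyle\sum_{i=1}^n xg_i\bullet b_i=\epsilon(x)1$.
\end{lemma}

\begin{proof}
We work in the convolution algebra $\Hom_k(H,A)$, with product
$(v*w)(x)=v(x_{(1)})w(x_{(2)})$ and unit $\one(x)=\epsilon(x)1$. Define
$\varphi_i:A\to\Hom_k(H,A)$ by $\varphi_i(a)(x)=xg_i\bullet a$. Since $g_i$ is
grouplike, $\varphi_i$ is multiplicative by \ref{PA2}, so $e_i=\varphi_i(1)$ is
an idempotent. Axiom \ref{PA3}, for $h=xg_i$, $l=g_i^{-1}g_j$ and $a=1$, reads
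\[
\varphi_i(g_i^{-1}g_j\bullet 1)=e_i*e_j=e_j*e_i .
\]
Hence the $e_i$ commute and $\varphi_i(b_i)=e_i*\prod_{j<i}(\one-e_j)$. The sum
of these elements telescopes:
\[
\sum_{i=1}^n\varphi_i(b_i)=\one-u,\qquad\text{where }
u=\prod_{j=1}^n(\one-e_j).
\]

It remains to see that $u=0$. For $g\in G$, we have
$u(g)=\prod_j(1-gg_j\bullet 1)=0$, because the factor with $g_j=g^{-1}$ is zero.
So $u$ vanishes on $H_0$. As a product of commuting idempotents, $u$ is
idempotent, that is, $u(x)=u(x_{(1)})u(x_{(2)})$. Therefore, if $u$ vanishes on
$H_{r-1}$, then it vanishes on $H_r$. By induction, $u=0$.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{th:main}
Let $H$ be a pointed Hopf algebra with finitely many grouplikes, over any field.
Then $\Xi:D\Rightarrow\{A_{par},-\}$ is a natural isomorphism. For a partial
module $M$ and $f\in\{A_{par},M\}$,
\begin{equation}\label{eq:inverse}
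\Xi_M^{-1}(f)=\sum_{i=1}^n g_i\rightharpoonup
\varphi\bigl(f(b_i\otimes g_i^{-1})\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $y\in\overline M$ be the right hand side of \eqref{eq:inverse}. By Lemma
\ref{le:Xi}, it is enough to check that $\Xi_M(y)=f$. Using the
$H_{par}$-linearity of $f$, then \eqref{eq:module} and Lemma \ref{le:partition},
we find
\[
y(x)=\sum_i xg_i\bullet f(b_i\otimes g_i^{-1})
    =f\Bigl(\sum_i x_{(1)}g_i\bullet b_i\otimes x_{(2)}\Bigr)
    =f(1\otimes x)
\]
for all $x\in H$. Hence
$\Xi_M(y)(a\otimes x)=a\cdot f(1\otimes x)=f(a\otimes x)$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{th:main}, the functor $D$ is exact, and
$\overline M=\sum_{g\in G}g\rightharpoonup\varphi(M)$ for every partial module
$M$. In particular, $\dim\overline M\leq|G|\dim M$, even if $H$ is
infinite-dimensional.
\end{corollary}

\begin{proof}
The functor $D$ preserves surjections by construction, and $\{A,-\}$ is left
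exact. The description of $\overline M$ follows from \eqref{eq:inverse}.
\end{proof}

\section{Consequences}\label{se:consequences}

\subsection{A criterion for arbitrary Hopf algebras}

We no longer assume that $H$ is pointed. The algebra $A$ is itself a partial
module for the action $\bullet$. By \eqref{eq:module}, the surjection
$c:A\otimes H\to A$, $a\otimes x\mapsto\epsilon(x)a$, is $H_{par}$-linear. In
particular $a\cdot b=ab$ for $a,b\in A$.

\begin{proposition}\label{pr:criterion}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\Xi$ is a natural isomorphism;
\item $\Xi_A$ is surjective;
\item $\one\in\overline A$, that is, there are finitely many $h_i\in H$ and
$a_i\in A$ such that $\sum_i xh_i\bullet a_i=\epsilon(x)1$ for all $x\in H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). If $c=\Xi_A(y)$, then $y(x)=c(1\otimes x)=\one(x)$, so
(ii) implies (iii). Assume (iii), take $f\in\{A,M\}$ and put
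$y=\sum_i h_{i(1)}\rightharpoonup\varphi\bigl(f(a_i\otimes S(h_{i(2)}))\bigr)$.
Then
\[
y(x)=\sum_i f\bigl(x_{(1)}h_{i(1)}\bullet a_i\otimes
x_{(2)}h_{i(2)}S(h_{i(3)})\bigr)
=\sum_i f\bigl(x_{(1)}h_i\bullet a_i\otimes x_{(2)}\bigr)=f(1\otimes x),
\]
and $\Xi_M(y)=f$ as before.
\end{proof}

The sufficient condition of \cite[Proposition 4.8]{BHV} is the case of (iii) with
a single term, in which $h_1$ is a left integral. For finite-dimensional $H$, the
implication from (ii) to (i) is contained in the proof of
\cite[Proposition 5.11]{BHV}.

\subsection{Morita equivalence}

In \cite{BHV}, the enriched composition
$(ff')(a\otimes x)=f'(f(a\otimes x_{(1)})\otimes x_{(2)})$ makes $\{A,A\}$ an
$H$-module algebra with unit $c$, and $H_{glob}$ is defined as the smash product
$\{A,A\}\#H$. The next statement is \cite[Theorem 5.10]{BHV}, whose hypothesis is
condition (ii) above. The argument is the Morita context of \cite{AB}, expressed
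by a full idempotent.

\begin{corollary}
If the conditions of Proposition \ref{pr:criterion} hold, then $H_{glob}$ is
Morita equivalent to $H_{par}$. This is the case for every pointed Hopf algebra
with finitely many grouplikes, in any characteristic.
\end{corollary}

\begin{proof}
Since $(ff')(1\otimes x)=f(1\otimes x_{(1)})f'(1\otimes x_{(2)})$, the map
$\Xi_A^{-1}$ identifies $\{A,A\}$ with $\overline A$, endowed with the
convolution product. So $H_{glob}\cong R=\overline A\#H$. By \ref{PA2} and
\ref{PA3},
\[
\varphi(a)*(h\rightharpoonup\varphi(b))=\varphi(a(h\bullet b)).
\]
Hence $a\otimes h\mapsto\varphi(a)\#h$ is an injective multiplicative map
$A\otimes H\to R$. It sends $1\otimes 1_H$ to the idempotent $e=\varphi(1)\#1_H$,
and its image is $eR$. It follows that $eRe\cong A\underline{\#}H\cong H_{par}$.
The ideal $ReR$ contains all elements
\[
(\one\#h_{(1)})(\varphi(a)\#1_H)(\one\#S(h_{(2)}))
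=(h\rightharpoonup\varphi(a))\#1_H ,
\]
so it contains $\one\#1_H$. Thus $ReR=R$, and $R$ is Morita equivalent to $eRe$.
The last assertion follows from Theorem \ref{th:main}.
\end{proof}

\subsection{The group case}

Unlike the assumption on the characteristic, the finiteness of $G$ cannot be
removed from Theorem \ref{th:main}.

\begin{example}
Let $H=kG$ for a group $G$, and let $M=k$ be the partial module on which $[g]$
acts as zero for all $g\in G\setminus\{1\}$. Then $\overline M$ consists of the
finitely supported functions $G\to k$. On the other hand, for every function
$y:G\to k$, the map $f(a\otimes x)=a\cdot y(x)$ belongs to $\{A,M\}$. Indeed, if
$g\neq 1$, then $g\bullet a=[g]a[g^{-1}]$ acts as zero on $M$, so that
$f(g\bullet(a\otimes x))=0=g\bullet f(a\otimes x)$. Hence $\Xi_M$ is surjective
only if $G$ is finite.
\end{example}

\end{document}
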